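# Integrals of Motion of Quantum Toroidal Comodule Algebras: Parameters, Twists and Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Jimbo and Mukhin constructed commuting integrals of motion of the comodule algebra $\mathcal K_n$, assuming several inequalities and the relation $C^2=pq_2$ for the elliptic nome $p$. We replace the inequalities by the condition that the contours are not pinched, and show that the relation is necessary. A twist by the rotation of the Dynkin diagram gives two further families, with $C^2=pq_1$ and $C^2=pq_3$. In the affine types A, D, E we also construct commuting integrals on tensor products of two modules, with $p=C_1^2C_2^2$.

*Key words:* quantum toroidal algebras; comodule algebras; integrals of motion

## 1 Introduction

The algebra $\mathcal K_n$ of Feigin, Jimbo and Mukhin [FJM] is a comodule over the quantum toroidal $\mathfrak{gl}_n$ algebra with parameters $q_1=q^{-1}d$, $q_2=q^2$, $q_3=q^{-1}d^{-1}$. It is generated by currents $E_i(z)$, $K_i^\pm(z)$ and a central element $C$. The main result [FJM, Theorem 4.2] concerns operators $\mathbf G_M(\vartheta)$, which are integrals of products of dressed currents against an elliptic kernel of nome $p$. It states that they commute on admissible modules if
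$$C^2=pq_2,\qquad |p|,\ |qd^{\pm1}|,\ |pq^{-2}|,\ |pq^{-1}d^{\pm1}|<1. \tag{1.1}$$
The relation between $p$ and $C$ was adopted there by analogy with $\mathcal K_1$. That algebra has three commutative families [FJMV], whereas only one was found for $n\ge2$. Other simply laced types were left open.

In place of the inequalities we assume
$$|p|<1,\qquad p^kq_1^{-a}q_3^{-b}\ne1\quad\text{for } (k,a,b)\in\mathbb Z_{\ge0}^3\setminus\{0\}. \tag{1.2}$$
The second condition says exactly that the denominators of the integrands do not pinch the contour for any $M$. Our results are the following.

- The operators $\mathbf G_M(\vartheta)$ with $C^2=pq_2$ commute in the whole range (1.2), and so do their analogs of types D and E; see Corollary 5.1.
- Conversely, for $n\ge3$, under the inequalities in (1.1) and mild conditions on the module, the operators $\mathbf G_1(\vartheta)$ commute only if $C^2=pq_2$; see Theorem 5.3.
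- The algebra $\mathcal K_n$ also has commutative families with $C^2=pq_1$ and $C^2=pq_3$. Their dressing involves the rotation of the Dynkin diagram, and their first members are linear in the dressed currents; see Theorem 4.3, setting (II).
- In types A, D, E there is a commutative family on the tensor product of two modules, with $p=C_1^2C_2^2$. The nome thus becomes a free parameter once a second module is allowed; see Theorem 4.3, setting (I). A special case is one more family on a single module, with $p=qC^2$.

In the last two statements the values $C^2=q^{\pm2}$ and roots of unity are excluded, except for the boundary module $\mathbb F^D$.

From [FJM] we take the kernels and the idea that wheel conditions remove secondary poles when a contour is moved. Systems with two boundaries go back to Sklyanin [Sk]; for the affine Yangian of $\mathfrak{gl}_1$ see [LV]. Our twist of the zero modes is of the kind used by Sevostyanov [Se]. The kernels of types D and E were introduced by Jimbo and Kojima [JK1, JK2] for screening currents, whose products lack the poles depending on $C$ that we must handle. The paper [JK2] also proves a duality between local and non-local integrals for $n=1$. We do not treat that duality for $n\ge2$.

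Section 2 recalls the algebras and shows that modules can be deformed in $C$. Section 3 describes contours for parameters of arbitrary absolute value. Section 4 constructs the integrals of motion and proves their commutativity. Section 5 deals with a single module. Appendix A contains the theta function identity that we need.

**Notation.** We fix a Dynkin diagram of type $A^{(1)}_{n-1}$ $(n\ge2)$, $D^{(1)}_n$ or $E^{(1)}_n$, with nodes $I$, Cartan matrix $a_{ij}=(\alpha_i,\alpha_j)$ and null root $\delta=\sum\delta_i\alpha_i$. In type A we assume, as in [FJM], that $q_1,q_3$ are multiplicatively independent. In types D and E we take $d=1$ and $q$ not a root of unity.

Each edge gives two opposite arrows $e,\bar e$. In type A put $t_e=q_1^{-1}$ for $e:i\to i+1$, and $t_{\bar e}=q_3^{-1}$. Otherwise put $t_e=q$. Thus $t_et_{\bar e}=q^2$.

Every variable has a color in $I$, and $E(z)$ means $E_i(z)$ for $z$ of color $i$. The *content* of a set of variables is the sum of the corresponding simple roots. A ratio $u=x/y$ remembers the colors $i$ of $x$ and $j$ of $y$, and we write
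$$[u]=(1-u)^{\delta_{i,j}},\qquad [tu]=\prod_{e:i\to j}(1-t_eu).$$
The sign $\doteq$ means equality up to a non-zero constant times a monomial.

## 2 Preliminaries

### 2.1 The algebra $\mathcal K$

Put $c=C^2$ and
$$G(u)=q^{a_{ij}}\frac{[q^{-2}u][tu]}{[q^2u][q^{-2}tu]},\qquad K_i^\pm(z)=K^\pm_{i,0}\exp\Big(\pm(q-q^{-1})\sum_{\pm r>0}H_{i,r}z^{-r}\Big).$$
We write $\bar G$, $\bar K^\pm$ for these series divided by their constant terms. In the algebra $\mathcal K$, currents $K^\pm$ of the same sign commute, and for $u=x/y$
$$\begin{gathered}K^+(y)K^-(x)=G(u)G(cu)K^-(x)K^+(y),\\ K^+(y)E(x)=G(u)E(x)K^+(y),\qquad E(y)K^-(x)=G(u)K^-(x)E(y).\end{gathered}\tag{2.1}$$
There are also quadratic and Serre relations for the $E_i(z)$; see [FJM, (3.4)–(3.6)], and [FJM, Section 5.1] for $n=2$.

In types D and E we impose the same relations with $d=1$. Every relation involves at most two nodes, and for two nodes joined by one edge a rescaling of arguments removes $d$. Hence the results of [FJM, Section 3] quoted below hold in these types too.

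A module is *admissible* if it is graded, its degrees are bounded above, and $C$ acts as a scalar. We do not require finite-dimensional components, and the quoted proofs do not use them. If $c\ne\pm1,q^{\pm2}$, an admissible module has the following properties [FJM, Section 3.2].

**(P1)** As rational functions, $E(y)E(x)=G(x/y)E(x)E(y)$. The matrix coefficients of
$$P(z_1,\dots,z_m)=\prod_{a<b}g(z_b/z_a)\cdot E(z_1)\cdots E(z_m),\qquad g(u)=\frac{[cu][u/c][q^2u][q^{-2}tu]}{[u]},$$
are Laurent polynomials, and $P$ is symmetric up to monomial factors.

**(P2)** For each arrow $e:i\to j$, $P$ vanishes when three of its arguments are $z,q^2z,t_ez$, of colors $i,i,j$.

**(P3)** We have $(1-x/cy)E_i(y)E_i(x)\big|_{x=cy}=(q-q^{-1})^{-1}K_i^-(y)K_i^+(cy)$.

Moving $K^+(cy)$ to the right by (2.1), we deduce
$$\begin{aligned}P(y,cy,z_3,\dots,z_m)\doteq{}&\prod_{z=z_3,\dots,z_m}[cz/y][c^2y/z][q^{-2}y/z][ty/z][q^{-2}z/cy][tz/cy]\\ &\times K^-(y)P(z_3,\dots,z_m)K^+(cy).\end{aligned}\tag{2.2}$$

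Two Fock modules of the subalgebra generated by the $K_i^\pm(z)$ extend to $\mathcal K$ [FJM, Lemmas 3.5, 3.6]. On $\mathbb F^D$ one has $c=q^{-2}$ and $E_i(z)=0$. On $\mathbb F^B$ one has $c=q$, and $E_i(z)$ is a multiple of $\tilde K_i^-(z)\tilde K_i^+(qz)$, where $\tilde K_i^\pm(z)\tilde K_i^\pm(qz)=K_i^\pm(z)$.

We adjoin roots of the $K^\pm_{i,0}$ when needed. The extended algebra is free over $\mathcal K$, so every admissible module embeds in an admissible module over it.

An admissible module is called *regular* if $c$ is neither $q^{\pm2}$ nor a root of unity, or if it is $\mathbb F^D$.

### 2.2 Deformation of the level

**Lemma 2.1.** *Let $W$ be regular, and let $w\in W$, $w^*\in W^*$ be homogeneous. For $\lambda\in\mathbb C^\times$ there are admissible modules $W_\lambda$ with $C^2=\lambda^2c$ and a common upper bound for the degrees, and homogeneous elements $w_\lambda$, $w^*_\lambda$, with the following property. For each monomial $a$ in the generators, $\langle w^*_\lambda,aw_\lambda\rangle$ is a Laurent polynomial in $\lambda$, equal to $\langle w^*,aw\rangle$ at $\lambda=1$.*

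*Proof.* We interpolate in the number of Fock factors, an idea familiar from Macmahon modules [FJMM]. Let $\mathbb F$ be the vertex representation of the quantum toroidal algebra with $C=q$ [Sa, J]. Its vacuum has maximal degree and is fixed by the $\psi^\pm_{i,0}$. The comodule formulas [FJM, Theorem 3.4, Corollary 3.7] define currents on $\mathbb F^{\otimes\ell}\otimes W$ for all $\ell\ge0$, and these satisfy the relations for large $\ell$. Let $\phi_\ell(a)$ be the matrix coefficient of $a$ given by the vacua and $w,w^*$.

We claim that $\phi_\ell(a)$ is a polynomial in $\ell,q^{\pm\ell}$ for $\ell\ge0$. Each summand of a current contains at most one of the toroidal currents $e_i,\tilde f_i$, and otherwise only Cartan currents $\psi_i^\pm$ act in the Fock factors. In the $k$th factor, counted from $W$, the arguments are rescaled by constant multiples of $q^{\pm k}$.

In a product of such summands, let $k_1<\dots<k_h$ be the factors where some $e_i$ or $\tilde f_i$ acts. Factor $k_j$ contributes a series whose coefficients are Laurent polynomials in $q^{k_j}$. Any other factor $k$ contributes $\exp\sum_{r>0}q^{2kr}\gamma_r$. Here $\gamma_r$ is a linear combination of the $(z_b/z_a)^r$, $a<b$, depending only on the position of $k$ among the $k_j$. After summing geometric progressions, each coefficient of the product is a Laurent polynomial in $q^{k_1},\dots,q^{k_h},q^\ell$. Summation over $1\le k_1<\dots<k_h\le\ell$ proves the claim.

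Define $\phi^\lambda$ by substituting $0$ for $\ell$ and $\lambda$ for $q^\ell$. Then $\phi^1=\phi_0$. The functions $\ell$ and $q^\ell$ are algebraically independent on large integers. Hence $\phi^\lambda(ab)=0$ when $\deg b$ exceeds a fixed bound, and $\phi^\lambda$ annihilates all two-sided multiples of the relations with $C$ replaced by $\lambda C$. Take for $W_\lambda$ the quotient of the free algebra by $\{b:\phi^\lambda(ab)=0\text{ for all }a\}$, with $w_\lambda=1$ and $w^*_\lambda=\phi^\lambda$. ∎

In particular, non-zero admissible modules exist for every value of $C$.

## 3 Contours

We need an explicit form of the analytic continuation of torus integrals; compare [Ra, Section 10] and [vdB, Section 3]. Consider expressions
$$f=\frac{H(z_1,\dots,z_m)}{\prod_\xi(1-\xi)},$$
where $H$ is holomorphic on $(\mathbb C^\times)^m$ and each $\xi$ has the form $\alpha z_a/z_b$ with $a\ne b$. We call $\xi$ a *link* from $a$ to $b$ of *weight* $\alpha$. The weights are assumed to form finitely many geometric progressions of ratio $p$, finite or infinite. The expression is *non-resonant* if no simple oriented cycle of links has product $1$.

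To *reverse* a link is to rewrite $1/(1-\xi)$ as $-\xi^{-1}/(1-\xi^{-1})$. We put $\operatorname{res}_\xi f=(1-\xi)f|_{\xi=1}$. For small $\epsilon$, let $I(\epsilon)$ be the mean value of $H/\prod(1-\epsilon\xi)$ over the unit torus.

**Lemma 3.1.** *Let $f$ be non-resonant.*

1. *$I(\epsilon)$ extends meromorphically to $\mathbb C$ and is regular at $1$. The number $\langle f\rangle=I(1)$ is holomorphic in holomorphic families of non-resonant expressions.*
2. *$\langle f\rangle$ is unchanged if a variable is rescaled, or if a factor $1-\xi$ dividing $H$ is cancelled. It equals the mean value of $f$ over any torus on which all $|\xi|<1$.*
3. *If reversing $\xi$ gives a non-resonant expression $f'$, then $\langle f\rangle=\langle f'\rangle+\langle\operatorname{res}_\xi f\rangle$.*

*Proof.* Let $\epsilon$ range over a disc, and choose $\Lambda>1$ exceeding all $|\epsilon\alpha|$. Call a link large if $|\epsilon\alpha|$ can reach $\Lambda^{-m}$. There are finitely many large links.

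If they contain no cycle, order the variables compatibly with them, and take a torus whose successive radii have ratio $\Lambda$. On this torus all $|\epsilon\xi|<1$, so it provides the continuation. If $\xi_1,\dots,\xi_r$ is a cycle of large links, multiply the integrand by
$$1=\frac1{1-\epsilon^r\xi_1\cdots\xi_r}\sum_{j=1}^r\epsilon^{j-1}\xi_1\cdots\xi_{j-1}(1-\epsilon\xi_j).$$
Each resulting term has one large link fewer, and (1) follows by induction.

Cancellation follows from $(1-\xi)/(1-\epsilon\xi)=1+(\epsilon-1)\xi/(1-\epsilon\xi)$. The rest of (2) follows from Cauchy's theorem for small $\epsilon$.

For (3), multiply all weights except that of $\xi$ by $\epsilon$. For small $\epsilon$ the assertion is the residue theorem. By (1), both sides are holomorphic outside a discrete set not containing $1$. ∎

A *height* is a homomorphism $\nu:\mathbb C^\times\to\mathbb R$, not necessarily continuous, with $\nu(p)>0$. Assign real numbers $\nu(z_a)$, called *levels*, to the variables. Then every link has a height. If none of these heights is zero, reverse the finitely many links of negative height. The result is non-resonant, and we denote its value by $\int f$.

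By Lemma 3.1, $\int f$ depends only on the function $f$, on $\nu$ and on the levels. When the height of one link $\xi$ passes from positive to negative, the old integral equals the new one plus $\int\operatorname{res}_\xi f$. For $\nu=-\log|\cdot|$ we recover ordinary torus integrals.

## 4 Integrals of motion

We treat two settings together.

**(I)** The type is A, D or E. We are given regular modules $W_1,W_2$ with $C^2=c_1,c_2$. We put $\sigma=\mathrm{id}_I$.

**(II)** The type is A. We are given one regular module $W_1$ with $C^2=c_1$. We put $c_2=q_1^{-1}$ and $\sigma(i)=i+1$.

In both settings $p=c_1c_2$, and we assume (1.2). Thus $C^2=pq_1$ in (II). The reflection $i\mapsto-i$ exchanges $q_1$ and $q_3$, and gives the case $C^2=pq_3$.

By (1.2) and Gordan's theorem of the alternative, applied in $\mathbb C^\times\otimes\mathbb Q$, there is a height with all $\nu(t_e)>0$. We perturb it so that $\nu(c_1),\nu(c_2)\ne0$, and number the modules so that $\nu(c_2)>0$.

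### 4.1 Dressed currents

Let $\mathbf p$ multiply a variable by $p$ and apply $\sigma$ to its color. Put
$$(u)_\infty=\prod_{k\ge0}[\mathbf p^ku],\qquad (tu)_\infty=\prod_{k\ge0}[t\mathbf p^ku],\qquad \Gamma(u)=\prod_{k\ge0}\bar G(\mathbf p^ku).$$

In setting (I) we define currents on $W_1\otimes W_2$ by
$$\begin{gathered}\mathbf K(z)=\prod_{k\ge0}\bar K^-(p^kz)\otimes\bar K^-(p^kz),\\ \mathbf E^1(z)=\mathbf K(z)^{-1}\big(E(z)\otimes K^-(z)\big),\qquad \mathbf E^2(z)=\mathbf K(z)^{-1}\big(1\otimes E(z)\big)U(z),\end{gathered}$$
where
$$U_i(z)=\exp\Big((q-q^{-1})\sum_{r>0}\frac{J_{i,r}z^{-r}}{1+c_2^{-r}}\Big),\qquad J_{i,r}=H_{i,r}\otimes1-c_2^{-r}\,1\otimes H_{i,r}.$$
Thus
$$U(y)U(c_2y)=\bar K^+(y)\otimes\bar K^+(c_2y)^{-1}. \tag{4.1}$$
Moving (4.1) past $\mathbf K(x)^{-1}$ produces the factor $\Gamma(u/c_2)/\Gamma(c_1u)=\bar G(u/c_2)$, where $u=x/y$. Moving it past $E(x)\otimes K^-(x)$ or $1\otimes E(x)$ produces the inverse factor. Hence the $J_{i,r}$ commute with $\mathbf E^1$ and $\mathbf E^2$.

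In setting (II) there is only one dressed current:
$$\mathbf E^1_i(z)=L_i\,\mathbf K_i(z)^{-1}E_i(z),\qquad \mathbf K_i(z)=\prod_{k\ge0}\bar K^-_{i+k}(p^kz),\qquad L_i=\prod_{k=0}^{n-1}(K^-_{i+k,0})^{k/n}.$$
By (2.1), $L_iE_j(z)=q^{\delta_{i,j}-\delta_{i-1,j}}E_j(z)L_i$.

We say that the argument of $\mathbf E^s$ is on *side* $s$. Move all $\mathbf K$, $K^-$, $L$ to the left and all $U$ to the right. By (2.1) and (P1),
$$\mathbf E^{s_1}(z_1)\cdots\mathbf E^{s_m}(z_m)\doteq\prod_{a<b}\chi(z_b/z_a)\cdot\mathbf P,\qquad \chi(u)=\frac{(\mathbf pq^2u)_\infty(\mathbf pq^{-2}tu)_\infty}{(q^{-2}u)_\infty(tu)_\infty}\,\rho(u), \tag{4.2}$$
where, for $u=x/y$,
$$\rho(u)=\begin{cases}[u]\big/\big([c_su][u/c_s]\big),&x,y\text{ on side }s,\\ [q^2u][q^{-2}tu],&y\text{ on side }1,\ x\text{ on side }2,\\ [q^{-2}u][tu],&y\text{ on side }2,\ x\text{ on side }1.\end{cases}$$
Here $\mathbf P$ is the tensor product of the operators $P$ of the two sides, with the moved currents on its left and right. For degree reasons its matrix coefficients are Laurent polynomials. They have the zeros given by (P2) and (2.2) in the variables of each side.

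### 4.2 Integrals of motion

Let $\theta_p(v)=v^{-1/2}(v;p)_\infty(p/v;p)_\infty$ and $\theta=\theta_p$. Then
$$\theta(1/v)=-\theta(v),\qquad\theta(pv)=-p^{-1/2}v^{-1}\theta(v).$$
We choose square roots with $t_e^{1/2}t_{\bar e}^{1/2}=q$, and signs $\varepsilon_e=-\varepsilon_{\bar e}$. Let $u=x/y$ with $x,y$ of colors $i,j$. In setting (I) put
$$\zeta(u)=\theta(u)\theta(q^{-2}u)\quad(i=j),\qquad \zeta(u)=\prod_{e:j\to i}\frac{\varepsilon_e}{\theta(u/t_e)}\quad(i\ne j).$$
In setting (II) put
$$\zeta(u)=\frac{\theta_{p^n}(\hat u)\,\theta_{p^n}(q^{-2}\hat u)}{\theta_{p^n}(pq_1\hat u)\,\theta_{p^n}(p^{-1}q_3\hat u)},\qquad \hat u=p^{j-i}u\in\mathbb C^\times/p^{n\mathbb Z}.$$
In both settings
$$\zeta(u)\chi(u)\doteq\frac{(u)_\infty(\mathbf p/u)_\infty(\mathbf pq^2u)_\infty(\mathbf pq^2/u)_\infty}{(tu)_\infty(t/u)_\infty}\,\rho(u). \tag{4.3}$$

Setting (I) requires some more data. Fix $\kappa_i\in\mathbb C^\times$ with $\prod\kappa_i^{\delta_i}=1$. Let $X_\kappa$ be the space of holomorphic functions of $(\bar z_i)\in(\mathbb C^\times)^I$ such that
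$$\vartheta\big|_{\bar z_i\to p\bar z_i}=\kappa_i\,p^{-1}\prod_j\bar z_j^{-a_{ij}}\cdot\vartheta. \tag{4.4}$$
By Liouville's theorem they are invariant under $\bar z_i\mapsto\lambda^{\delta_i}\bar z_i$. The space has a basis of theta series which are holomorphic in $p$. We evaluate $\vartheta$ on a set of colored variables by taking for $\bar z_i$ the product of the variables of color $i$.

If the content of a set $z_B=\{z_b\}_{b\in B}$ is a multiple of $\delta$, and $x$ has color $i$, then
$$\prod_{b\in B}\frac{\zeta(px/z_b)}{\zeta(x/z_b)}=\prod_j\bar z_{B,j}^{\,a_{ij}}. \tag{4.5}$$
Indeed, a variable of color $i$ contributes $p^{-1}q^2u^{-2}$, and an arrow $e$ contributes $-p^{1/2}u/t_e$.

By (2.1), the operators
$$Y_i=q^4\kappa_i^{-1}\,K^-_{i,0}K^+_{i,0}\otimes(K^+_{i,0})^{-1}K^-_{i,0}$$
commute with one another, and $Y_i\mathbf E^s_j=q^{-2a_{ij}}\mathbf E^s_jY_i$. Products of dressed currents of content in $\mathbb Z\delta$ are therefore linear over $\mathbb C[Y_i^{\pm1}]$. We extend scalars to $\mathbb C[Y_i^{\pm1/2}]$.

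For variables $z_a$ of colors $i_a$ and sides $s_a$, define
$$S(z_1,\dots,z_m)=\prod_{a<b}\zeta(z_b/z_a)\cdot\mathbf E^{s_1}(z_1)\cdots\mathbf E^{s_m}(z_m)\prod_{a:\,s_a=2}Y_{i_a}^{1/2}.$$
In (I) the content is required to lie in $\mathbb Z\delta$, which makes $S$ single-valued.

**Lemma 4.1.** *$S$ is invariant under simultaneous permutations of variables, colors and sides.*

*Proof.* By (2.1) and (P1), $\mathbf E^s(y)\mathbf E^{s'}(x)=R(u)\mathbf E^{s'}(x)\mathbf E^s(y)$ for a function $R$ of $u=x/y$. We must show that $R(u)=\zeta(1/u)/\zeta(u)$.

In (I), $R(u)=G(u)\Gamma(1/u)/\Gamma(u)$. This is $\theta(q^2u)/\theta(q^{-2}u)$ for $i=j$, and $\prod_{e:j\to i}\theta(u/t_e)/\theta(t_{\bar e}u)$ otherwise, as required.

In (II), the function $G(u)\Gamma(1/u)/\Gamma(u)$ is multiplied by $q^{-a_{ij}-a_{i+1,j}}$ under $u\mapsto\mathbf pu$. The operators $L_i$ add the factor $q^{\delta_{i,j+1}-\delta_{i,j-1}}$, which compensates for this. So $R$ is an elliptic function of $\hat u$. It has the same divisor as $\zeta(1/u)/\zeta(u)$. For generic parameters both functions equal $-1$ at $\hat u=1$, so they coincide. ∎

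Call a *matching* any set $\pi$ of disjoint ordered pairs $(a,b)$ of variables on side 1, with equal colors in each pair. Let $\operatorname{res}_\pi$ be the product of the residues at the links $z_b/c_1z_a$, where we eliminate $z_a$. If $\nu(c_1)<0$, only the empty matching is allowed.

**Lemma 4.2.** *The function $\operatorname{res}_\pi S$ can be written with links of the following weights: $t_ep^k$, $t_ep^kc_1$, $t_ep^kc_2$ with $k\ge0$, and $c_s$ between unmatched variables on side $s$.*

*Proof.* For $\pi=\varnothing$ this is (4.3). Two variables on side $s$ give the denominator $(tu)_\infty(t/u)_\infty[c_su][c_s/u]$. Variables $z$ on side 1 and $w$ on side 2 give $(tw/z)_\infty(ptz/w)_\infty$.

Take a pair $y,\ v=c_1y$. For a third variable $z$ on side 1, the four factors coming from the denominators of $\rho$ are $[c_1z/y][c_1v/z][z/y][v/z]$. The first two cancel against (2.2), and the last two against the numerators in (4.3). Formula (2.2) also cancels $[ty/z][tz/v]$. There remains
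$$(c_1tz/v)_\infty\,(\mathbf pc_1^{-1}tv/z)_\infty\,(\mathbf ptz/v)_\infty\,(tv/z)_\infty.$$
For $w$ on side 2 the denominator is $(c_1tw/v)_\infty(c_2tv/w)_\infty(tw/v)_\infty(ptv/w)_\infty$. These weights are as stated. They remain so after the substitution $z=v'/c_1$ required by another pair. ∎

We define the *integrals of motion* by
$$\mathbf G_M(\vartheta)=\frac1{m!}\sum_{\text{colors, sides}}\ \sum_\pi\int\operatorname{res}_\pi\big(\vartheta\,S(z_1,\dots,z_m)\big), \tag{4.6}$$
with all levels equal to $0$. In (I), $\vartheta\in X_\kappa$, and the colors run over all sequences of content $M\delta$. In (II), $\vartheta=1$, $m=M$, and the colors are arbitrary.

By Lemma 4.2 no link has height zero, so (4.6) is a well-defined operator of degree zero. If the second condition in (1.2) fails, the links of weights $t_ep^k$ contain a cycle with product $1$ for large $M$.

In (II) the first operator is $\mathbf G_1=\sum_i\oint\mathbf E^1_i(z)\,dz/2\pi\mathrm iz$.

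### 4.3 Commutativity

**Theorem 4.3.** *Assume (1.2). In each of the settings (I) and (II),*
$$[\mathbf G_M(\vartheta),\mathbf G_N(\vartheta')]=0$$
*for all $M,N\ge1$ and all $\vartheta,\vartheta'$.*

*Proof.* In a product of two operators (4.6), let $A$ and $B$ index the variables of the left and right factors. The product is a sum of values $\langle f\rangle$. The links inside $A$ and inside $B$ are those of Lemma 4.2, oriented to have positive height. The remaining links are the denominators of $\chi(z_b/z_a)$, and they all go from $B$ to $A$. Indeed, with this orientation we may rescale $z_B$ to be as small as we like, and expansion in $z_b/z_a$ then gives the composition of operators. These expressions are non-resonant.

**Step 1. Reduction to generic levels.** Expand the commutator in monomials in the $Y_i^{1/2}$ modulo squares, or in the $L_i$. We show that every coefficient vanishes.

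Deform the modules by Lemma 2.1, and deform $p,\vartheta,\vartheta'$ with them. By Lemma 3.1(1), the matrix coefficients of the commutator are holomorphic near the undeformed point. We may therefore assume that $c_1$, and in (I) also $c_2$, are multiplicatively independent modulo the group generated by the $t_e$. Their heights can now be prescribed freely.

**Step 2. Reduction to $\nu(c_1)<0$.** Give the variables of (4.6) very small generic levels. Let $\nu(c_1)$ increase across a small interval around $0$ containing all differences of levels, with $\nu(t_e)$ and $\nu(c_2)$ fixed. Only the links $z_b/c_1z_a$ change sign, one at a time, and each leaves a residue. By Lemma 4.2, no link attached to a matched pair changes sign afterwards. Thus the integral for $\nu(c_1)<0$ turns into the sum over matchings for $\nu(c_1)>0$.

We may therefore take $\nu(c_1)<0$. By Lemma 4.1,
$$\mathbf G_M(\vartheta)\mathbf G_N(\vartheta')=\frac1{m!}\sum_{\text{colors, sides}}\ \sum_{A\sqcup B}\langle S\,T_{A,B}\rangle,\qquad T_{A,B}=\frac{\vartheta(z_A)\vartheta'(z_B)}{\prod_{a\in A,\,b\in B}\zeta(z_b/z_a)}. \tag{4.7}$$
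Now $m$ is the total number of variables, and $A,B$ have the contents, or sizes, prescribed by $M,N$.

**Step 3. Cancellation between the two sides.** This step concerns setting (I). Let $y=z_a$, $a\in A$, and $x=z_b$, $b\in B$, have the same color $i$. We claim that (4.7) is unchanged if we reverse the link $c_1x/y$ in the terms with $x,y$ on side 1, and the link $x/c_2y$ in the terms with $x,y$ on side 2. We do this for all pairs $(a,b)$ in lexicographic order.

First we check non-resonance. Grade the weights by $\deg c_1=-1$, $\deg c_2=1$, $\deg t_e=0$. Links from $A$ to $B$ have degree $1$, and links inside a group have degree at least $0$. Links from $B$ to $A$ have degree at least $-1$, with equality only for those still to be reversed.

In a cycle with product $1$, all links from $B$ to $A$ are thus still to be reversed, and all internal links have weights $t_ep^k$. Counting powers of the $t_e$ shows that there are no internal links. The cycle is then $a_1\to b_1\to a_2\to\cdots$, with $(a_j,b_j)$ already reversed and $(a_{j+1},b_j)$ not. This gives $a_1<a_2<\dots<a_1$, which is impossible.

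Next we compare the two residues. By Lemma 4.1 we may place $y,x$ last in $S$. Put
$$V=\frac{\mathbf K(y)^{-1}\mathbf K(c_2y)^{-1}\big(1\otimes K^-(y)\big)}{(q-q^{-1})\Gamma(c_2)}.$$
From (P1), (P3), (4.1) and $G(1/c_1)/\Gamma(1/c_1)=q^2/\Gamma(c_2)$ we obtain
$$\begin{aligned}\operatorname{res}_{c_1x/y}\mathbf E^1(y)\mathbf E^1(x)&=-q^2\,V\big(K^-_{i,0}K^+(y)\otimes K^-_{i,0}\big),\\ \operatorname{res}_{x/c_2y}\mathbf E^2(y)\mathbf E^2(x)\,Y_i&=q^4\kappa_i^{-1}\,V\big(K^-_{i,0}K^+(y)\otimes K^-_{i,0}\big).\end{aligned}$$
The points $x=y/c_1$ and $x=c_2y$ differ by the factor $p$. By (4.4) and (4.5), the scalar factor multiplying the currents in $S\,T_{A,B}$ is multiplied by $q^{-2}\kappa_i$ under $x\mapsto px$. Hence the two residues are opposite functions.

It remains to compare their links. Put $x=y/c_1$ and let $z$ be another variable. Apart from links of weight $c_s^{\pm1}$, which occur only within side $s$, the denominators joining $z$ to the pair are $(tu)_\infty$ and $(q^{-2}u)_\infty$ with the following arguments:

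| | first residue | second residue |
|---|---|---|
| $z$ on side 1 | $z/y,\ y/z,\ z/x,\ x/z$ | $pz/y,\ y/z,\ z/x,\ px/z$ |
| $z$ on side 2 | $z/y,\ py/z,\ z/x,\ px/z$ | $z/y,\ y/z,\ z/px,\ px/z$ |

Which of the corresponding denominators occur depends only on $A,B$. So the two residues have denominators $DD_1$ and $DD_2$, with the same oriented links in $D$. The finite product $D_s$ joins the pair only to variables on side $s$. Therefore $D_1$ and $D_2$ are coprime, and both cancel against the numerators. Lemma 3.1 proves the claim.

**Step 4. Moving the contour.** Choose $\nu$ injective on the group generated by the weights. In (I), choose $\nu$ and a number $h$ so that $\nu(q^2)<h$, while $\nu(p)$ and $\nu(c_1^{-1})$ are much larger than $h$.

In (II), let $\mathbf t_1,\mathbf t_3$ multiply a variable by $q_1^{-1},q_3^{-1}$ and shift its color by $1,-1$. Put $\tau_1=\mathbf p^{-1}\mathbf t_1=c_1^{-1}$ and $\tau_3=\mathbf t_3$, so that $\mathbf p\tau_1\tau_3=q^2$. The factor $[c_1u]$ cancels in $\chi$, and
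$$\chi(u)=[u]\,\frac{(\mathbf pq^2u)_\infty(\mathbf pu/\tau_1)_\infty(\mathbf pu/\tau_3)_\infty}{(q^{-2}u)_\infty(\tau_1u)_\infty(\tau_3u)_\infty}. \tag{4.8}$$
The denominators inside a group are $(\tau_1u^{\pm1})_\infty(\tau_3u^{\pm1})_\infty$. Here we take any large $h$.

In both settings, each term of (4.7) is now $\int S\,T_{A,B}$ with levels $r_a$ on $A$ and $r_b+h$ on $B$. The $r_a$ are small generic numbers independent of $A,B$. Let $h$ decrease to $0$.

Links $\mathbf p^kq^{-2}v/y$, with $y$ in $A$, $v$ in $B$, $k\ge0$ and $\nu(p^kq^{-2})<0$, change sign and leave residues. In such a residue $v=\mathbf p^{-k}q^2y$ stops moving. We claim that the pair $y,v$ then causes no further residue with a moving variable $x$.

Links from $v$ to $x$ only gain height. The factors of $(q^{-2}x/y)_\infty$ cancel against the numerator $(x/v)_\infty(\mathbf pv/x)_\infty$ in (4.3). The other links between $x$ and $y$ keep positive height. It remains to consider the links from $x$ to $v$.

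In (I) we have $k=0$, and only $[tx/v]=[q^{-2}tx/y]$ can change sign. It occurs only if the sides satisfy $s(y)\le s(v)\le s(x)$. If the three sides are equal, it cancels by (P2). Otherwise it cancels against $\rho(x/y)$.

In (II) the factors are $[\mathbf p^l\tau x/v]=[\mathbf p^{l+k-1}x/\tau'y]$, where $l\ge0$ and $\{\tau,\tau'\}=\{\tau_1,\tau_3\}$. For $l+k\ge2$ they cancel against the numerator of (4.8). For $l+k\le1$, at the pole we have
$$x/y=\mathbf p^j\tau',\qquad v/x=\mathbf p^l\tau,\qquad y/v=\mathbf p^kq^{-2},\qquad j+l+k=1.$$
If the single factor $\mathbf p$ accompanies $\tau_1$, the ratios are $\mathbf t_1,\mathbf t_3,q^{-2}$, and $\mathbf P$ vanishes by (P2). Otherwise one ratio is $c_1^{-1}$ and another is $q^{-2}$ or $\mathbf t_3$. Then $\mathbf P$ vanishes by (2.2), in either cyclic order.

By genericity all these divisors are distinct and the poles are simple. This proves the claim.

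**Step 5. Conclusion.** Let $\omega$ run over the sets of links $\mathbf p^kq^{-2}z_b/z_a$ on disjoint pairs of variables, with $k\ge0$, $\nu(p^kq^{-2})<0$ and $\sigma^k(i_b)=i_a$. By genericity, $\operatorname{res}_\omega(S\,T_{A,B})=0$ unless $a\in A$ and $b\in B$ for each of these links. Hence Step 4 gives
$$\mathbf G_M(\vartheta)\mathbf G_N(\vartheta')=\frac1{m!}\sum_{\text{colors, sides}}\ \sum_\omega\int\operatorname{res}_\omega\Big(S\sum_{A\sqcup B}T_{A,B}\Big),$$
with levels $r_a$ for all remaining variables.

The right-hand side depends on the two factors only through $\sum T_{A,B}$. This sum is unchanged when $(M,\vartheta)$ and $(N,\vartheta')$ are exchanged. In (I) this is Theorem A.1. In (II) it is the identity
$$\sum_{A\sqcup B}\ \prod_{a\in A,\,b\in B}\zeta(z_b/z_a)^{-1}=\sum_{A\sqcup B}\ \prod_{a\in A,\,b\in B}\zeta(z_a/z_b)^{-1}$$
of Ruijsenaars [Ru], [FJM, Lemma A.8], with nome $p^n$ and variables $p^{-i_a}z_a$. The cancellation holds for each coloring separately, as required in Step 1. ∎

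## 5 The case of a single module

In this section $\sigma=\mathrm{id}$. For one module $W$, put $\mathbf E(z)=\prod_{k\ge0}\bar K^-(p^kz)^{-1}\cdot E(z)$ and
$$\mathbf G_M(\vartheta)=\int\vartheta\,S,\qquad S=\prod_{a<b}\zeta(z_b/z_a)\cdot\mathbf E(z_1)\cdots\mathbf E(z_m), \tag{5.1}$$
where the variables have content $M\delta$. In type A and under (1.1), these are the operators of [FJM, Section 4.2] up to constants. The fractional powers of the variables used there are absorbed in $\vartheta$.

### 5.1 Boundary modules

**Corollary 5.1.** *Let the type be A, D or E, and assume (1.2).*

1. *On any admissible module with $C^2=pq^2$, the operators (5.1) commute.*
2. *On any regular module $W$ with $C^2=pq^{-1}$, with the $(K_{i,0}^\pm)^{1/2}$ adjoined, the operators (4.6) for $W\otimes\mathbb F^B$ induce a commutative family.*

*Proof.* In (1) we have $\nu(C^2)>\nu(q^2)>0$, so $W$ is regular. Take $(W_1,W_2)=(\mathbb F^D,W)$ in (1), and $(W,\mathbb F^B)$ in (2).

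The boundary module is $F_0\otimes\mathbb C[H_{i,-r}]$, where $F_0$ is its top component. For each $r>0$ the $H_{i,r}$ act on it as a basis of the constant derivations in the $H_{j,-r}$, because the deformed Cartan matrix is invertible. On $W$ they commute and are locally nilpotent. So the projection to $W\otimes F_0$ restricts to an isomorphism on the common kernel of the $J_{i,r}$. This kernel is preserved by (4.6), and $U=1$ on it. We obtain commuting operators on $W\otimes F_0$.

In (1) we have $\mathbf E^1=0$. The operators obtained are (5.1), multiplied by invertible factors $\prod Y_i^{M\delta_i/2}$ which commute with all of them.

In (2), express $Y_i^{1/2}$ through the square roots of the $K^\pm_{i,0}$. In every term the zero modes acting on $F_0$ then multiply to a constant times $\prod(K^-_{i,0})^{M\delta_i}$. This element is central and invertible, so the factor $F_0$ can be dropped. ∎

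**Example 5.2.** On the module $\mathbb F(u_1)\otimes\cdots\otimes\mathbb F(u_\ell)\otimes\mathbb F^D$, $\ell\ge3$, of [FJM, Example 3.9], we have $C^2=q^{2\ell-2}$. Our four families have nomes
$$q^{2\ell-4},\qquad q^{2\ell-1},\qquad q^{2\ell-2}q_1^{-1},\qquad q^{2\ell-2}q_3^{-1}.$$
In each case (1.2) reduces to $|p|<1$. Conditions (1.1) cover only the first family, and only for $\ell\ge4$ and $|q|<|d|<|q|^{-1}$.

### 5.2 Necessity of the relation $C^2=pq^2$

The operator $\mathbf G_1(\vartheta)$ in (5.1) has one variable of each color. For $|qd^{\pm1}|<1$ it is thus defined by the unit torus, with no relation between $p$ and $C$.

**Theorem 5.3.** *Let the type be $A^{(1)}_{n-1}$, $n\ge3$, with $|qd^{\pm1}|<1$ and $|p|<|q^2|$. Let $W$ be admissible with $|c|\ne1$ and $c\ne q^{\pm2}$, and suppose that $\prod_{j=1}^{n-1}E_j(z_j)E_j(z_j')\ne0$ on $W$. Then the operators $\mathbf G_1(\vartheta)$, $\vartheta\in X_\kappa$, commute if and only if $c=pq^2$.*

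*Proof.* Sufficiency is Corollary 5.1. Suppose that the operators commute and $c\ne pq^2$. Let $z_j,z_j'$ have color $j$. Then
$$\sum_{A\sqcup B}\int_{|z_B|\ll|z_A|}Q\,S\,D_{A,B}=0,\qquad D_{A,B}=\frac{\vartheta(z_A)\vartheta'(z_B)-\vartheta'(z_A)\vartheta(z_B)}{\prod_{a\in A,\,b\in B}\zeta(z_b/z_a)}, \tag{5.2}$$
for $Q=1$. Here $A$ and $B$ contain one variable of each color.

Taking commutators with linear combinations of the $H_{i,r}$ multiplies $Q$ by $z_j^r+z_j'^r$. This is possible for all $r<0$, and for all $r>0$ with $p^r+c^r\ne0$. Some positive $r$ and $2r$ are both allowed, which yields $(z_jz_j')^r$. Hence (5.2) holds for every Laurent polynomial $Q$ symmetric in each pair.

*Choice of a pole.* Let $\gamma\in\{c,c^{-1}\}$ satisfy $|\gamma|<1$. The function $\chi(z_0'/z_0)$ has a simple pole at $z_0'=\gamma z_0$.

Choose a non-zero matrix coefficient of $P(z_1,z_1',\dots,z_{n-1},z'_{n-1})$ between vectors of maximal total degree. Only the constant terms of the Cartan currents in (2.2) and in the dressing then contribute. So there is a matrix coefficient of $\mathbf P$ whose restriction to $z_0'=\gamma z_0$ is, up to a monomial, the explicit product in (2.2) times a non-zero polynomial independent of $z_0$. We use this matrix coefficient, and distinguish two cases.

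*Case 1: $\gamma\notin q^2p^{\mathbb Z}$.* Put $Z=\{z_0'=\gamma z_0\}$.

*Case 2: $\gamma=p^kq^2$.* Then $k\ge1$. Put $Z=\{z_0'=\gamma z_0,\ z_1'=pq_1^{-1}z_0\}$. For $z_0\in A$ and $z_0',z_1'\in B$, the factors joining $z_1'=uz_0$ to $z_0$ and $\gamma z_0$ are
$$\frac{(pq_1u;p)_\infty}{(q_3^{-1}u;p)_\infty\,(p^{-k}q_1u;p)_\infty\,(\gamma/q_1u;p)_\infty}.$$
They have a simple pole at $u=p/q_1$, and $|\gamma|<|p/q_1|<1$. The corresponding factors of (2.2) take the value $(1-p^{-1})(1-p^{1-k})$ if $\gamma=c$, and $(1-p^{k-1}q^2)(1-pq^2)$ if $\gamma=c^{-1}$. This value is non-zero because $c\ne pq^2$.

*Localization.* Move $z_B$ outwards, so that all terms of (5.2) end on one torus close to the unit torus. We get finitely many integrals of iterated residues over cosets of subtori. Take $Q$ divisible by a symmetric polynomial which is non-zero on $Z$, and which vanishes to high order on each of these cosets containing no permuted copy of $Z$.

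The integral over the full torus vanishes by Theorem A.1. A first residue always ties two variables of the same color. Up to permutations, the only other coset which can contain $Z$ strictly is therefore $\{z_0'=\gamma z_0\}$, in Case 2. Its contribution vanishes by quasi-periodicity and the identity $\Phi_{\alpha_0}=0$ of Theorem A.1.

Only $Z$ and its copies remain. The residue on $Z$ is a non-zero function times $Q\Psi$. Here $\Psi$ is the sum of the $D_{A,B}|_Z$ over the partitions with $z_0'\in B$, and also $z_1'\in B$ in Case 2; the factors $\zeta$ between the tied variables are omitted.

The quotient of $Z$ by the transpositions of the untied colors maps finitely and birationally onto its image under symmetrization. So the restrictions of our polynomials $Q$ contain a non-zero ideal of the invariant Laurent polynomials on $Z$. Shrink this ideal so that it cancels all poles near the contours. The copies of $Z$ then contribute equally, and (5.2) says that all Laurent coefficients of a non-zero multiple of $\Psi$ vanish. Thus $\Psi=0$ for all $\vartheta,\vartheta'$.

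*Contradiction.* Specialize the variables as follows, leaving the others generic.

- In Case 1, put $z_{j+1}=q_1^{-1}z_j$ for $0\le j\le n-3$, and $z_{n-1}=q_3^{-1}z_0$.
- In Case 2, put $z_{j+1}=q_1^{-1}z_j$ for $1\le j\le n-2$.

The zeros of $1/\zeta$ kill all terms of $\Psi$ except the one with $z_A=(z_0,\dots,z_{n-1})$. Its factors $1/\zeta$ are non-zero: the only constant ones occur in Case 1 and equal $\pm\theta(\gamma q^{-2})$.

If $\kappa_j=\beta_{j-1}/\beta_j$, the functions $\vartheta_w=\prod_j\theta(w\beta_j\bar z_j/\bar z_{j+1})$ lie in $X_\kappa$. Take $\vartheta'=\vartheta_w$ with $w=z_1/\beta_0z_0$, and $\vartheta=\vartheta_{w'}$ with generic $w'$. Then $\vartheta'(z_A)=0$ and $\vartheta(z_A)\vartheta'(z_B)\ne0$. Hence $\Psi\ne0$, a contradiction. ∎

## A Theta function identities

We use the function $\zeta$ of setting (I). Fix $M,N\ge1$ and $\vartheta,\vartheta'\in X_\kappa$. For variables $v$ of content $l$ and $z$ of content $(M+N)\delta-2l$, put
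$$\Phi_l=\sum_{A\sqcup B}\left(\frac{\vartheta(v,z_A)\,\vartheta'(q^2v,z_B)}{\prod_{a\in A,\,b\in B}\zeta(z_b/z_a)}-\frac{\vartheta(q^2v,z_A)\,\vartheta'(v,z_B)}{\prod_{a\in A,\,b\in B}\zeta(z_a/z_b)}\right),$$
where $z_A,z_B$ have contents $M\delta-l$ and $N\delta-l$.

**Theorem A.1.** *$\Phi_l=0$ for all $l$.*

The identity $\Phi_0=0$ is [FJM, Theorem A.1] in type A. For type D see [JK2]; type E is left open in [JK1]. For completeness we give one argument for all types. The recursion by residues goes back to [KS].

*Proof.* We may assume $M\le N$. We regard $q$ as a variable, keeping $p$ and $t_e/q$ fixed, and by continuity take it generic.

We have $\zeta(q^2/u)=\zeta(u)$. Hence the residue of $\Phi_l$ at $z'=q^2z$, for two variables of color $i$, is a constant times $\prod_w\zeta(w/z)^{-1}\cdot\Phi_{l+\alpha_i}$. Here $w$ runs over the remaining variables, and $z$ is added to $v$. This holds term by term.

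By (4.4) and (4.5), each term of $\Phi_0$ has the multiplier (4.4) in every variable. It follows that, when a variable $z$ of color $i$ is replaced by $pz$, each term of $\Phi_l$ is multiplied by
$$\mathrm{const}\cdot z^{-(\alpha_i,l)}\prod_j\bar z_j^{-a_{ij}}, \tag{A.1}$$
with a common constant independent of the $z$-variables.

We use descending induction on $l$. The sum is empty unless $l\le M\delta$. Suppose that all $\Phi_{l+\alpha_i}$ vanish. The poles at $z'=z$ cancel by symmetry, so by (A.1) $\Phi_l$ has no poles. It is then holomorphic jointly in $z$ and $q\in\mathbb C^\times$. Recall that a holomorphic function on $\mathbb C^\times$ with $f(ps)=\mathrm{const}\cdot s^kf(s)$, $k>0$, is zero.

Let $l\notin\mathbb Z\delta$. Then $(M\delta-l,l)=-(l,l)<0$. So some color $i$ occurs in $M\delta-l$ and satisfies $(\alpha_i,l)<0$. Since $M\le N$, there are two variables $z,z'$ of this color. By (A.1), the function $s\mapsto\Phi_l(sz,z'/s)$ has multiplier $\mathrm{const}\cdot s^{-2(\alpha_i,l)}$, and so it vanishes.

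Let $l=k\delta$. If $k=M$, the two terms of $\Phi_l$ cancel. If $k<M$, the homogeneity of $\vartheta,\vartheta'$ shows that $q$ enters only through $\zeta$. Put $D=(M-k)(N-k)\sum\delta_i^2>0$. Under $q\mapsto pq$, each of the $D$ factors $1/\zeta(u)$ with equal colors is multiplied by $p^2q^4u^{-2}$. Each of the $2D$ factors attached to arrows is multiplied by $-p^{-1/2}u/t_e$. The total multiplier is $(pq^2)^D$, so $\Phi_l=0$. ∎
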